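\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\noindent {\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Sharp $L^p$ growth of waves on metric graphs\\
and the rational rank of the lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By a theorem of Littman \cite{Li63a}, the wave propagator
$W(t)=\cos (t\sqrt{\Delta})$ of $\R^n$ is unbounded on $L^p$ if $n\geq 2$,
$p\neq 2$ and $t\ne 0$. It loses exactly $(n-1)|1/2-1/p|$ derivatives for
$1<p<\infty$ \cite{Mi80,Pe80}. On a line, a circle or an interval, d'Alembert's
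formula shows that $W(t)$ is a contraction of every $L^p$. On a finite network
of strings, $W(t)$ is still bounded on $L^p$ at each fixed time, see
\cite{EK19}, and the general theory of cosine families bounds its norm by
$Ce^{C|t|}$. The true rate of growth has, to our knowledge, not been determined,
even for the star with three edges.

Several earlier works show that the arithmetic of the lengths matters. With $N$
rationally independent lengths, a pulse splits into about $t^{N-1}$ pulses
\cite{CS14}. Their amplitudes are signed sums over exponentially many paths,
and are studied for scattering problems in \cite{SS17}. Kurasov and Sarnak
\cite{KS20} showed that the frequencies of a graph can span an infinite
dimensional space over $\Q$. On the line, Beli, Ignat and Zuazua \cite{BIZ16}
used layered media to show that an $L^1$-type estimate for waves fails when the
variation of the coefficient is large.

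In this paper we determine the rate of growth, for all $p$ and for all lengths
outside finitely many hyperplanes. Let $G$ be a finite connected graph with $N$
edges, of lengths $\vec l=(l_e)$, and let $\Delta\geq 0$ be its Kirchhoff
Laplacian. Vertices of degree $2$ are erased. We write $\|W(t)\|_p$ for the
operator norm on $L^p$, and $r$ for the dimension of the $\Q$-vector space
spanned by the lengths. Our main result is the following.

\begin{theo}\label{theo:main}
Assume that $G$ is not an interval, a circle or a figure eight. There is a
number $K=K(G)$ with the following property. If $m\cdot\vec l\neq 0$ for all
$m\in\Z^N$ with $0<|m|\leq K$, then
\[ C^{-1}(1+|t|)^{(r-1)\left|\frac12-\frac1p\right|}\leq \|W(t)\|_p\leq
   C(1+|t|)^{(r-1)\left|\frac12-\frac1p\right|} \]
for all $1\leq p\leq\infty$ and all $t\in\R$, where $C$ depends on $G$, $\vec l$
and $p$. In particular, this holds with $r=N$ for every choice of rationally
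independent lengths.
\end{theo}

On the three excluded graphs, $W(t)$ is uniformly bounded. The condition on
$\vec l$ cannot be dropped (Section \ref{ss:star}). For the remaining lengths we
do not always get the exact exponent, but we prove upper and lower bounds which
decide in every case whether $W(t)$ is uniformly bounded (Theorem
\ref{theo:all}). A related result gives the growth for H\"older data: for almost
all lengths, the critical exponent for the boundedness of solutions is $1/2$
(Section \ref{sec:holder}). The proofs allow weights on the edges, so they also
cover a string with piecewise constant density.

We lift the wave equation to a difference equation on $\Z^r$. Its characteristic
set is the {\it determinant manifold} of Barra and Gaspard \cite{BG00}, whose
Gau\ss\ map was used in \cite{CdV15} to describe semi-classical measures. Here
the rank of the Gau\ss\ map gives the dispersion of wave packets on $\Z^r$, as
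it does for quantum walks \cite{BBBP11}, and a dispersed packet refocuses when
time is reversed. We bound this rank from below by means of Newton polytopes.

\section{Waves on a metric graph and discrete waves}

Let $G=(V,E)$ be finite and connected, with loops and multiple edges allowed.
Each edge has a length $l_e>0$ and a weight $c_e>0$. The Laplacian acts as
$-d^2/dx^2$ on the edges. Its domain consists of the continuous, edgewise $H^2$
functions such that, at each vertex, the outgoing derivatives multiplied by the
weights have sum $0$. It is self-adjoint for the measure $\sum c_e|dx|$. The case
of the Introduction is $c_e=1$. The notation $A\lesssim B$ means $A\leq CB$,
where $C$ may depend on the weighted metric graph and on the exponents, but not
on the time.

Let $B$ be the set of oriented edges, or {\it bonds}. The bond $b$ has an origin
$o(b)$, a reversal $\bar b$, and a coordinate $x\in[0,l_b]$ starting from $o(b)$.
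On $\C^B$, let $J$ be the exchange of $b$ and $\bar b$, and let $\Pi$ be the
orthogonal projector onto the vectors $(\sqrt{c_b}\,\psi_{o(b)})_{b}$ with
$\psi\in\C^V$. The bond scattering matrix \cite{KS99} is the real orthogonal
matrix
\[ S=(2\Pi-1)J~.\]

\begin{defi}
A {\rm wave} is a map $w:\R\to\C^B$ such that
\[ w_b(s)=\sum_{b'}S_{bb'}\,w_{b'}(s-l_{b'})~.\]
Its {\rm state} at time $t$ is the family of functions $g_b(x)=w_b(t-x)$,
$0\leq x<l_b$.
\end{defi}

Since $S$ is orthogonal, the equation can be solved step by step in both
directions of time. The states evolve by a unitary group $U(t)$ on
$\oplus_b L^2(0,l_b)$. Put $(Rg)_b(x)=g_{\bar b}(l_b-x)$. The identity
$JS^{-1}=SJ$ shows that $(w_{\bar b}(-s-l_b))_b$ is a wave whenever $w$ is, so
that $RU(t)=U(-t)R$. We identify a function $f$ on the graph with the
$R$-invariant state $g_b=\sqrt{c_b}\,f|_b$. This replaces the $L^p$ norms by
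equivalent ones.

\begin{lemm}\label{lemm:cos}
Let $g(s)$ be the states of a wave and $y(s)=g(s)+Rg(s)$. Then
$2W(t)=U(t)+U(-t)$ on $R$-invariant states, and
\begin{equation}\label{equ:dal}
2W(t)y(s)=y(s+t)+y(s-t)~.
\end{equation}
If the wave is continuous, then $y(s)$ is continuous on the graph.
\end{lemm}
\begin{demo}
An eigenfunction with eigenvalue $k^2>0$ can be written $g+Rg$ with
$g_b(x)=A_be^{-ikx}$. Put $I_b=A_{\bar b}e^{-ikl_b}$. The vertex conditions are
$\Pi(A+I)=A+I$ and $\Pi(A-I)=0$, that is $A=(2\Pi-1)I$. Hence $Ae^{iks}$ is a
wave, $U(t)g=e^{ikt}g$ and $U(t)Rg=e^{-ikt}Rg$. The constant functions are fixed
by $U(t)$. This proves the first identity on a basis, and (\ref{equ:dal})
follows from $RU(t)=U(-t)R$. Finally, the values of $y(s)$ at the origins of the
bonds form the vector $2\Pi I$, where now $I_b=w_{\bar b}(s-l_b)$. This gives the
continuity at the vertices.
\end{demo}

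The lengths generate a subgroup $\Lambda$ of $\R$ of rank $r$. We fix a basis
$\omega=(\omega_1,\dots,\omega_r)$ of $\Lambda$ and write
\[ l_e=a_e\cdot\omega~,\qquad a_e\in\Z^r~.\]
The vectors $a_e$ generate $\Z^r$, and $n\mapsto n\cdot\omega$ is injective on
$\Z^r$.

\begin{defi}
A {\rm discrete wave} is a map $u:\Z^r\to\C^B$ such that
\[ u_b(n)=\sum_{b'}S_{bb'}\,u_{b'}(n-a_{b'})~.\]
The {\rm slab} at time $s$ is
$\Sigma_s=\{(b,n)\in B\times\Z^r~|~0\leq s-n\cdot\omega<l_b\}$.
\end{defi}

We view $(b,n)\in\Sigma_s$ as a pulse located at the point $x=s-n\cdot\omega$ of
the bond $b$.

\begin{lemm}\label{lemm:slab}
Any function on $\Sigma_s$ extends to a unique discrete wave $u$. The norm
$\|u\|:=\|u\|_{\ell^2(\Sigma_s)}$ does not depend on $s$. If $u|_{\Sigma_s}$ is
supported in $|n|\leq L$, then $u|_{\Sigma_{s'}}$ is supported in
$|n|\leq L+C(1+|s'-s|)$.
\end{lemm}
\begin{demo}
Let $0<s'-s<\min l_e$. To pass from $\Sigma_s$ to $\Sigma_{s'}$, one replaces the
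block $\{(b,n-a_b)\}_{b\in B}$ by the block $\{(b,n)\}_{b\in B}$, for each $n$
with $s<n\cdot\omega\leq s'$. These blocks are disjoint. The equation says that
the values on the new block are obtained from those on the old one by the matrix
$S$. It remains to iterate in both directions.
\end{demo}

Let $E^b$ be the discrete wave whose restriction to $\Sigma_0$ is the Dirac mass
at $(b,0)$. Its restriction to $\Sigma_x$ is the same Dirac mass for
$0\leq x<l_b$.

\begin{lemm}\label{lemm:upper}
We have
\[ \|W(t)\|_\infty\lesssim
 \max_b\sup_{0\leq x<l_b}\|E^b\|_{\ell^1(\Sigma_{x-t})}
 \lesssim(1+|t|)^{(r-1)/2}~.\]
\end{lemm}
\begin{demo}
Let $w$ be a wave with initial state $g$ and let $0\leq x<l_b$. Then
$u(n)=w(t-x+n\cdot\omega)$ is a discrete wave, and its values on $\Sigma_{x-t}$
are values of $g$. By the previous proof, the finite sum $\sum_{\Sigma_s}uE^b$
does not depend on $s$. Taking $s=x$ and $s=x-t$, we get
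\[ |(U(t)g)_b(x)|=|u_b(0)|\leq\|E^b\|_{\ell^1(\Sigma_{x-t})}\sup|g|~.\]
Together with Lemma \ref{lemm:cos} and $U(-t)=RU(t)R$, this gives the first
inequality.

On $\Sigma_{x-t}$, the wave $E^b$ is supported in $|n|\lesssim 1+|t|$. In a slab,
$r-1$ coordinates of $n$ leave a bounded number of choices for the last one. So
the support has $\lesssim(1+|t|)^{r-1}$ points. Since $\|E^b\|=1$, the second
inequality follows from Cauchy--Schwarz.
\end{demo}

\section{The determinant manifold and wave packets}

For $z=(z_e)\in\C^E$, let $D(z)$ be the diagonal matrix on $\C^B$ with the entry
$z_e$ on both bonds of $e$. We put
\[ P(z)=\det(1-SD(z))~,\qquad
   F(\theta)=P\big((e^{ia_e\cdot\theta})_{e\in E}\big)~,\quad\theta\in\C^r~.\]
The real zeros of $F$ form the determinant manifold. If all $|z_e|<1$, or if all
$|z_e|>1$, then $SD(z)$ or its inverse is a strict contraction. Hence
\begin{equation}\label{equ:real}
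P\big((e^{i(\vartheta_e+\tau l_e)})_e\big)\neq0
\qquad\hbox{for }\vartheta\in\R^E,~\tau\in\C\setminus\R~.
\end{equation}

We regard $F$ as a Laurent polynomial in $e^{i\theta_1},\dots,e^{i\theta_r}$. It
is not a monomial, because $F(\tau\omega)$ tends to $1$ as
${\rm Im}\,\tau\to+\infty$ and to infinity as ${\rm Im}\,\tau\to-\infty$. The
{\it Newton polytope} of $Q=\sum_m Q_me^{im\cdot\theta}$ is the convex hull of
the $m$ with $Q_m\neq0$. We denote its dimension by $d(Q)$.

\begin{defi}
We denote by $d$ the largest value of $d(Q)$ among the irreducible factors $Q$ of
$F$. Thus $1\leq d\leq r$.
\end{defi}

We say that a zero $\theta$ of $Q$ is {\it plain} if no proper non-empty subsum
of the non-zero terms $Q_me^{im\cdot\theta}$ vanishes. The following use of
subsums is standard in the study of subvarieties of tori \cite{La84}.

\begin{lemm}\label{lemm:line}
Let $\theta$ be a plain zero of $Q$ and let $\xi\in\R^r$. If
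$Q(\theta+\tau\xi)=0$ for all small real $\tau$, then $m\cdot\xi$ is constant on
the Newton polytope of $Q$.
\end{lemm}
\begin{demo}
Group the terms according to the value of $m\cdot\xi$. Each group has sum $0$ at
$\theta$, by the linear independence of exponentials. So there is only one group.
\end{demo}

\begin{prop}\label{prop:gauss}
Let $Q$ be an irreducible factor of $F$. There are a non-empty open set
$\Omega\subset\omega^\perp\subset\R^r$ and a real analytic function
$\varphi:\Omega\to\R$ such that
\[ Y=\{x+\varphi(x)\omega~|~x\in\Omega\} \]
consists of plain zeros of $Q$, and such that the Gau\ss\ map of $Y$ has rank at
least $d(Q)-1$ everywhere.
\end{prop}
\begin{demo}
For $\theta\in\R^r$, the function $\tau\mapsto Q(\theta+\tau\omega)$ is an
exponential sum with at least two distinct frequencies. It has a zero by
Hadamard's factorization theorem, and this zero is real by (\ref{equ:real}). So
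the set $Z$ of real zeros of $Q$ satisfies $Z+\R\omega=\R^r$.

Newton polytopes add under multiplication. Hence a multiple of $Q$ whose polytope
is contained in that of $Q$ is a scalar multiple. It follows that $Q$ divides
neither its derivative $\partial_\omega Q$ nor any of its proper non-empty
subsums. Let $Z'\subset Z$ be the set where one of these vanishes. It is the set
of real points of a complex analytic set of codimension at least $2$, so it is a
countable union of submanifolds of dimension at most $r-2$. Thus $Z'+\R\omega$
has measure $0$, and $Z\neq Z'$.

Near a point of $Z\setminus Z'$, the complex zeros of $Q$ form a graph
$x+\varphi(x)\omega$. The function $\varphi$ is real for real $x$, again by
(\ref{equ:real}). We shrink $\Omega$ so that $Y$ avoids $Z'$ and the Hessian
$\varphi''$ has constant rank $k$. This is the rank of the Gau\ss\ map.

We now recall why $Y$ is ruled (compare \cite{HN59}). Locally, the image of
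$\nabla\varphi$ is a submanifold, whose tangent space at $\nabla\varphi(x)$ is
the range of $\varphi''(x)$. This range is therefore constant along a fiber of
$\nabla\varphi$. So is its orthogonal complement $\ker\varphi''(x)$, which is the
tangent space of the fiber. The fiber is thus an open piece of an affine space of
dimension $r-1-k$, and $\varphi$ is affine on it. Hence $Y$ contains a piece of
an affine space of dimension $r-1-k$. Lemma \ref{lemm:line} gives
$r-1-k\leq r-d(Q)$.
\end{demo}

We will use the following theorem of Littman \cite{Li63b}. If a smooth
hypersurface of $\R^r$ has at least $k$ non-zero principal curvatures at each
point, then the Fourier transform of a smooth compactly supported density on it
is $O(|n|^{-k/2})$.

\begin{prop}\label{prop:packet}
If $d\geq2$, there is a discrete wave $u\neq0$ such that
\begin{enumerate}
\item $|u(n)|\lesssim(1+|n|)^{-(d-1)/2}$ on $\Z^r$;
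\item on each fixed slab, $u$ decreases faster than any power of $|n|$.
\end{enumerate}
\end{prop}
\begin{demo}
Apply Proposition \ref{prop:gauss} to a factor with $d(Q)=d$, and put
$\theta(x)=x+\varphi(x)\omega$. The matrix $1-SD((e^{ia_e\cdot\theta(x)})_e)$ is
singular. After shrinking $\Omega$, it has constant rank and its kernel contains
a smooth unit vector $A(x)$. Choose $\chi\in C_0^\infty(\Omega)$, non-zero and
with small support, and put
\[ u(n)=\int_\Omega\chi(x)A(x)\,e^{-in\cdot\theta(x)}\,dx~.\]
This is a superposition of discrete waves. It is the sequence of Fourier
coefficients of a non-zero measure on the torus $(\R/2\pi\Z)^r$, so $u\neq0$.
Assertion 1 is Littman's theorem. On a fixed slab, $n\cdot\omega$ is bounded, so
the functions $\chi Ae^{-i(n\cdot\omega)\varphi}$ stay bounded in $C_0^\infty$.
The projection of $n$ on $\omega^\perp$ has length $|n|-O(1)$. Assertion 2 follows
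by integration by parts.
\end{demo}

\section{Refocusing and the growth of the norms}\label{sec:focus}

The next result holds without any assumption on the graph or on the lengths.

\begin{theo}\label{theo:all}
For $1\leq p\leq\infty$ and $t\in\R$, we have
\[ (1+|t|)^{(d-1)\left|\frac12-\frac1p\right|}\lesssim\|W(t)\|_p\lesssim
   (1+|t|)^{(r-1)\left|\frac12-\frac1p\right|}~.\]
For $p\neq2$, the norm $\|W(t)\|_p$ is bounded in $t$ if and only if $d=1$.
\end{theo}
\begin{demo}
The operator $W(t)$ is a self-adjoint contraction of $L^2$ and is even in $t$. By
duality we may assume $p\geq2$. The upper bound follows from Lemma
\ref{lemm:upper} and the Riesz--Thorin theorem. The boundedness for $d=1$ is
proved in Appendix \ref{app:flat}. Since $W(t)1=1$, it remains to prove the lower
bound for $d\geq2$, $p>2$ and large $t>0$.

\medskip\noindent{\it The test wave.}
Let $u$ be given by Proposition \ref{prop:packet}. Fix $s$ with
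$2s\notin\Lambda$. Let $v$ be the discrete wave which equals $u$ on the part
$|n|\leq t$ of $\Sigma_s$, and which vanishes on the rest of $\Sigma_s$. Then
$\|v\|\leq\|u\|$, and $\|u-v\|=O(t^{-M})$ for every $M$.

Let $s+t-1\leq\sigma\leq s+2t+1$. On $\Sigma_\sigma$ we have $|n|\gtrsim t$,
hence $|v|\lesssim t^{-(d-1)/2}$. Interpolating with the $\ell^2$ bound, we get
\begin{equation}\label{equ:lp}
\|v\|_{\ell^p(\Sigma_\sigma)}\lesssim t^{-\kappa}~,\qquad
\kappa=(d-1)\Big(\frac12-\frac1p\Big)>0~.
\end{equation}
By Lemma \ref{lemm:slab}, $v|_{\Sigma_\sigma}$ is supported in $|n|\leq C_0t$ for
some constant $C_0$. Choose any $\delta$ such that
\begin{equation}\label{equ:delta}
0<\delta\leq1/t~,\qquad 2\delta<|m\cdot\omega|
\quad\hbox{for all }m\in\Z^r\hbox{ with }0<|m|\leq2C_0t~.
\end{equation}
The constants below do not depend on $\delta$. Let $0\leq\beta\leq1$ be a smooth
function supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. The locally
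finite sum
\[ w(\sigma)=\sum_{n}v(n)\,\beta\Big(\frac{\sigma-n\cdot\omega}{\delta}\Big) \]
is a smooth wave. Let $y(\sigma)$ be the function on the graph associated with it
in Lemma \ref{lemm:cos}.

\medskip\noindent{\it The wave is small at the times $s+t$ and $s+2t$.}
Let $\sigma$ be one of these two times. The terms which contribute to the state
at time $\sigma$ are indexed by
$\Sigma_{\sigma-\delta}\cup\Sigma_{\sigma+\delta}$. On a given bond their supports
are disjoint, by (\ref{equ:delta}). So (\ref{equ:lp}) gives
\begin{equation}\label{equ:small}
\|y(\sigma)\|_{L^p}\lesssim\delta^{1/p}t^{-\kappa}~,\qquad
\|\partial_xy(\sigma)\|_{L^\infty}\lesssim\delta^{-1}t^{-(d-1)/2}~.
\end{equation}

\medskip\noindent{\it The wave is not small at the time $s$.}
Since $2s\notin\Lambda$, the pulses of $\Sigma_s$ are located at pairwise distinct
interior points of the edges, even when they lie on opposite bonds. Fix
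$(b_0,n_0)\in\Sigma_s$ with $u_{b_0}(n_0)\neq0$, and let $x_0$ be its location.
For large $t$ and $|x-x_0|\leq\delta/2$, the value of $y(s)$ at the point $x$ of
$b_0$ differs from $u_{b_0}(n_0)$ by at most the sum of $|u|$ over the other
pulses of $\Sigma_s$ located within $2\delta$ of $x_0$. This sum tends to $0$ with
$\delta$, because $u\in\ell^1(\Sigma_s)$. Hence, for large $t$,
\begin{equation}\label{equ:big}
\|y(s)\|_{L^p}\gtrsim\delta^{1/p}~.
\end{equation}

\medskip\noindent{\it Conclusion.}
By (\ref{equ:dal}), we have $2W(t)y(s+t)=y(s)+y(s+2t)$. For large $t$, the
estimates (\ref{equ:small}) and (\ref{equ:big}) give
\begin{equation}\label{equ:focus}
\|W(t)y(s+t)\|_{L^p}\gtrsim\delta^{1/p}\gtrsim t^{\kappa}\|y(s+t)\|_{L^p}~.
\end{equation}
\end{demo}

\section{The Newton polytope of the determinant}

It remains to show that $d=r$ under the assumptions of Theorem \ref{theo:main}.
For a vertex $v$, put $q_v=\sum_{o(b)=v}c_b$. We call an edge {\it proper} if it
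is not a loop. The reflection coefficient of a proper edge $e$ at its end $v$ is
\[ \rho_{e,v}=2c_e/q_v-1~.\]

\begin{defi}
The weighted graph is {\rm reflecting} if $N\geq2$, if all reflection coefficients
of proper edges are non-zero, and if it is not a figure eight with equal weights.
\end{defi}

When all weights are $1$, $\rho_{e,v}=0$ means that $v$ has degree $2$. So the
graphs of Theorem \ref{theo:main} are reflecting. That theorem is thus a
consequence of Theorem \ref{theo:all} and of the following one.

\begin{theo}\label{theo:rank}
For each reflecting weighted graph, there is a number $K$ such that $d=r$ whenever
$m\cdot\vec l\neq0$ for all $m\in\Z^N$ with $0<|m|\leq K$.
\end{theo}

We start with the polynomial $P$, which does not depend on the lengths. For unit
weights its factorization was determined by Kurasov and Sarnak, see \cite{Ku24}.
We need less, and we give a direct proof which allows weights.

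\begin{lemm}\label{lemm:full}
If the graph is reflecting, $P$ has an irreducible factor $P_0$ whose Newton
polytope has dimension $N$.
\end{lemm}
\begin{demo}
We have $P(0)=1$, and $P$ has degree at most $2$ in each variable. We use the
identity, recalled in Appendix \ref{app:vertex},
\begin{equation}\label{equ:vertex}
P(z)=\frac{\prod_e(1-z_e^2)}{\prod_vq_v}\det M(z)~,
\end{equation}
where $M(z)$ is the symmetric matrix of the quadratic form on $\C^V$
\[ \psi\mapsto\sum_{e=\{v,v'\}}c_e\,
\frac{(1+z_e^2)(\psi_v^2+\psi_{v'}^2)-4z_e\psi_v\psi_{v'}}{1-z_e^2}~.\]

\noindent{\it Graphs with at least two vertices.}
Let $e=\{v,v'\}$ be a proper edge. On the $z_e$-axis, where all other variables
are $0$, we have $P=1-\rho_{e,v}\rho_{e,v'}z_e^2$. The ends of $e$ are not both
of degree $1$, so $0<|\rho_{e,v}\rho_{e,v'}|<1$. Let $\zeta$ be a root; then
$|\zeta|>1$. Let $e'=\{v,v''\}$ be another edge at $v$, possibly a loop. We claim:

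\smallskip
$(*)$ {\it $P$ does not vanish identically on the line where $z_e=\zeta$, $z_{e'}$
is free, and the other variables are $0$.}
\smallskip

At $z_{e'}=0$, the matrix $M$ is the direct sum of an invertible diagonal matrix
and of a singular $2\times2$ block on $\{v,v'\}$. The off-diagonal entry of this
block is non-zero, hence so are its diagonal entries. The kernel of $M$ is thus
spanned by a vector $\psi$ with $\psi_v\psi_{v'}\neq0$. If $v''\in\{v,v'\}$, the
derivative of $\det M$ at $z_{e'}=0$ is a non-zero multiple of $\psi_v\psi_{v''}$.
Otherwise we eliminate $v''$ by a Schur complement. The only entry of the block
which changes is the entry $(v,v)$, and it changes by
\[ 2c_{e'}z_{e'}^2-4c_{e'}^2z_{e'}^2/q_{v''}+O(z_{e'}^4)
   =-2c_{e'}\rho_{e',v''}z_{e'}^2+O(z_{e'}^4)~.\]
This proves $(*)$ in both cases.

Choose an irreducible factor $P_0$ which is non-constant on the axis of some
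proper edge. Call a proper edge {\it active} if $P_0$ is non-constant on its axis.
Let $e$ be active and let $e'$ be adjacent to $e$. By $(*)$, applied to a root of
$P_0$ on the $z_e$-axis, $P_0$ contains a monomial $z_e^jz_{e'}^k$ with $k\geq1$.
Suppose that $e'$ is proper. The degree of $P$ in $z_{e'}$ does not drop on the
$z_{e'}$-axis, so the same holds for each factor of $P$. Hence $e'$ is active.

The proper edges form a connected graph, so all of them are active. Each loop is
adjacent to one of them. The exponents of $P_0$ therefore include $0$, a positive
multiple of the basis vector of each proper edge, and the exponent of a monomial
$z_e^jz_{e'}^k$ as above for each loop $e'$. They span $\R^N$.

\medskip\noindent{\it Graphs with one vertex.}
By (\ref{equ:vertex}), $P$ is divisible by
\[ P_0=\sum_ec_e(1-z_e)\prod_{e'\neq e}(1+z_{e'})~.\]
This polynomial has degree $1$ in each variable, so a factorization would split
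the variables into two groups. This is impossible, because the solution $z_e$ of
$\sum c_{e'}(1-z_{e'})/(1+z_{e'})=0$ depends on all the other variables.

The coefficient of $\prod_{e\in A}z_e$ in $P_0$ is
$\sum_{e\notin A}c_e-\sum_{e\in A}c_e$. The constant term is non-zero. Since the
figure eight with equal weights is excluded, the coefficient of $z_e$ vanishes for
at most one $e$. In that case the coefficient of $z_ez_{e'}$ is $-2c_{e'}\neq0$.
Again the exponents span $\R^N$.
\end{demo}

\noindent{\it Proof of Theorem \ref{theo:rank}.--}
We regard $P_0$ as a function of $\vartheta\in\C^N$, with
$z_e=e^{i\vartheta_e}$. Proposition \ref{prop:gauss}, applied to any rationally
independent lengths, gives a plain real zero $\vartheta_0$ of $P_0$. Choose
$\eta>0$ such that all real zeros of $P_0$ within $2\eta$ of $\vartheta_0$ are
plain.

Let $\xi\in\R^N$ be a unit vector. By Lemmas \ref{lemm:line} and \ref{lemm:full},
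the function $\tau\mapsto P_0(\vartheta_0+\tau\xi)$ has an isolated zero at $0$.
By Hurwitz's theorem and the compactness of the sphere, there is a real ball $O$
centered at $\vartheta_0$, of radius less than $\eta$, with the following
property: for all $\vartheta\in O$ and all unit vectors $\xi$, the function
$P_0(\vartheta+\tau\xi)$ has a zero with $|\tau|<\eta$. When $\xi$ is proportional
to a vector of lengths, this zero is real by (\ref{equ:real}).

Let $h$ be a smooth function on $(\R/2\pi\Z)^N$ with mean $1$, supported in the
image of $O$. Choose $K$ so that $\sum_{|m|>K}|\hat h(m)|<1$. These choices do not
depend on $\vec l$. The mean of $\theta\mapsto h((a_e\cdot\theta)_e)$ over
$(\R/2\pi\Z)^r$ is
\[ \sum_{m\cdot\vec l=0}\hat h(m)~,\]
and this is not $0$ under our assumption on $\vec l$. So some point
$(a_e\cdot\theta)_e$ lies in $O$ modulo $2\pi$. After moving $\theta$ in the
direction $\omega$, we obtain $\theta\in\R^r$ such that $(a_e\cdot\theta)_e$ is a
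plain zero of $P_0$.

The Laurent polynomial $F_0(\theta')=P_0((a_e\cdot\theta')_e)$ divides $F$. Let
$Q$ be an irreducible factor of $F_0$ which vanishes at $\theta$. Suppose that
$d(Q)<r$. Then some non-zero linear form $m\mapsto m\cdot\xi$ is constant on the
Newton polytope of $Q$. So $Q$, and hence $F_0$, vanishes on $\theta+\R\xi$. The
vector $(a_e\cdot\xi)_e$ is non-zero, since the $a_e$ generate $\Z^r$. Thus $P_0$
vanishes on a line through a plain zero, which contradicts Lemmas \ref{lemm:line}
and \ref{lemm:full}.
\hfill$\square$

\medskip
{\it Question:} is the lower bound of Theorem \ref{theo:all} always sharp? We have
proved this when $d=1$ and when $d=r$. For a reflecting graph, the remaining case
$1<d<r$ can occur only on finitely many rational hyperplanes of lengths.

\section{H\"older data}\label{sec:holder}

For $0<\alpha<1$, let $C^\alpha$ be the H\"older space for the path distance on
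the graph, and put
\[ H_\alpha(t)=\sup\{\|W(t)f\|_{L^\infty}~|~\|f\|_{C^\alpha}\leq1\}~.\]

\begin{theo}\label{theo:holder}
For any weighted metric graph, $H_\alpha$ is bounded if $\alpha>1/2$, and
\[ H_\alpha(t)\lesssim(1+|t|)^{(r-1)(1/2-\alpha)}\qquad\hbox{if }\alpha<1/2~.\]
Assume that $d=r\geq2$ and that, for some $\gamma\geq r-1$, we have
$|m\cdot\omega|\gtrsim|m|^{-\gamma}$ for all $m\in\Z^r\setminus\{0\}$. Then
\[ H_\alpha(t)\gtrsim(1+|t|)^{(r-1)/2-\gamma\alpha}~.\]
\end{theo}
\begin{demo}
Let $\|f\|_{C^\alpha}\leq1$. Cut each edge into $2^j$ equal parts, let $f_j$ be
the piecewise affine interpolation of $f$, and put $h_j=f_{j+1}-f_j$. Then
$|h_j|\lesssim2^{-j\alpha}$ and $|h_j'|\lesssim2^{j(1-\alpha)}$. The operator
$W(t)$ is a contraction of $L^2$ and of the form domain $H^1$. Using the
inequality $\|h\|_{L^\infty}^2\lesssim\|h\|_{L^2}\|h\|_{H^1}$ and Lemma
\ref{lemm:upper}, we get $\|W(t)f_0\|_{L^\infty}\lesssim1$ and
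\[ \|W(t)h_j\|_{L^\infty}\lesssim
   2^{-j\alpha}\min\big(2^{j/2},(1+|t|)^{(r-1)/2}\big)~.\]
The upper bounds follow by summing over $j$.

For the lower bound, we use the construction of Section \ref{sec:focus} with
$p=\infty$. In (\ref{equ:delta}) we can take for $\delta$ a small multiple of
$t^{-\gamma}$. The function $y(s+t)$ is continuous on the graph, and
(\ref{equ:small}) gives
$\|y(s+t)\|_{C^\alpha}\lesssim\delta^{-\alpha}t^{-(r-1)/2}$. By
(\ref{equ:focus}), $\|W(t)y(s+t)\|_{L^\infty}\gtrsim1$ for large $t$. For bounded
$t$ we use $H_\alpha(t)\geq1$.
\end{demo}

The inequality $|m\cdot\vec l|\gtrsim|m|^{-\gamma}$ holds with every $\gamma>N-1$
for almost all $\vec l$, by the Borel--Cantelli lemma. It holds with $\gamma=N-1$
when the lengths form a basis of a real number field of degree $N$, as one sees by
taking norms. With the Banach--Steinhaus theorem, we get the following.

\begin{coro}
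Let the graph be reflecting and let $0<\alpha<1/2$. For almost all lengths,
\[ H_\alpha(t)=t^{(N-1)(1/2-\alpha)+o(1)}\qquad\hbox{as }t\to\infty~,\]
and there is $f\in C^\alpha$ with $\sup_t\|W(t)f\|_{L^\infty}=\infty$. If the
lengths form a basis of a real number field, then $H_\alpha(t)$ is of exact order
$t^{(N-1)(1/2-\alpha)}$.
\end{coro}

\section{Examples}

\subsection{Star graphs}\label{ss:star}
For the star with $N\geq3$ edges and unit weights,
\[ P=\frac1N\sum_e(1-z_e^2)\prod_{e'\neq e}(1+z_{e'}^2)~.\]
With three rationally independent lengths, $\|W(t)\|_\infty$ is of exact order
$t$. Now take four edges of lengths $l_1,l_1,l_2,l_2$, with $l_1/l_2$ irrational.
The determinant becomes
\[ (1+z_1^2)(1+z_2^2)(1-z_1^2z_2^2)~.\]
Here $r=2$ and $d=1$, so $W(t)$ is uniformly bounded on every $L^p$. This shows
that some hyperplanes have to be excluded in Theorem \ref{theo:main}.

\subsection{The figure eight and the lasso}
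For the figure eight with unit weights, $P=(1-z_1)(1-z_2)(1-z_1z_2)$. So $d=1$ and
$W(t)$ is uniformly bounded for all lengths. The lasso, made of a loop and a
pendant edge, is reflecting. Its norm $\|W(t)\|_p$ is bounded if the ratio of the
two lengths is rational, and is of exact order $t^{|1/2-1/p|}$ otherwise.

\subsection{The layered string}
Consider the equation $\varrho\,\partial_t^2f=\partial_x(T\partial_xf)$ on a
bounded interval with Neumann conditions. Assume that $\varrho$ and $T$ are
positive constants $\varrho_e,T_e$ on each of $N\geq2$ layers of thicknesses
$h_e$. In the travel time coordinate, this is the wave equation on a path with
\[ l_e=h_e\sqrt{\varrho_e/T_e}~,\qquad c_e=\sqrt{\varrho_eT_e}~.\]
The path is reflecting as soon as adjacent layers have different impedances $c_e$.
If moreover the travel times are rationally independent, then $\|W(t)\|_p$ is of
exact order $t^{(N-1)|1/2-1/p|}$. The exponent does not depend on the size of the
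jumps. In particular, coefficients of arbitrarily small total variation can
produce a growth of arbitrarily high polynomial order.

\appendix

\section{Appendix: the vertex form of the determinant}\label{app:vertex}

Formula (\ref{equ:vertex}) is the usual relation between the bond and the vertex
secular equations \cite{KS99}. Define $L:\C^V\to\C^B$ by
$(L\psi)_b=\sqrt{c_b}\,\psi_{o(b)}$. Then $L^TL=q:={\rm diag}(q_v)$ and
$\Pi=Lq^{-1}L^T$. With $X=JD(z)$ we have $1-SD(z)=1+X-2Lq^{-1}L^TX$. Sylvester's
determinant identity gives
\[ P=\det(1+X)\,\det(q)^{-1}\det\big(L^T(1-X)(1+X)^{-1}L\big)~.\]
On the two bonds of the edge $e$, the matrix $1+X$ has determinant $1-z_e^2$, and
\[ (1-X)(1+X)^{-1}=\frac{1+z_e^2-2z_eJ}{1-z_e^2}~.\]
This is (\ref{equ:vertex}).

\section{Appendix: the case $d=1$}\label{app:flat}

\begin{lemm}
If $d=1$, then $\|W(t)\|_p$ is bounded in $t$ for all $1\leq p\leq\infty$.
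\end{lemm}
\begin{demo}
We decompose the waves $E^b$ into periodic parts. Decompositions of this kind, for
configurations annihilated by a product of binomials, appear in \cite{KSz20}.

Up to units, the distinct irreducible factors of $F$ are binomials
$e^{im_j\cdot\theta}-\zeta_j$, with $m_j$ primitive and $m_j\cdot\omega>0$. We
have $|\zeta_j|=1$ by (\ref{equ:real}). Let $\cal H$ be the Hilbert space of
discrete waves of finite norm. The translations $(\tau_mu)(n)=u(n-m)$ are
commuting unitary operators on $\cal H$. By Cramer's rule, the operator obtained
from $F$ by replacing $e^{im\cdot\theta}$ with $\tau_m$ vanishes on $\cal H$. So a
product of powers of the commuting normal operators $N_j=\tau_{m_j}-\zeta_j$ is
$0$, and their kernels span $\cal H$.

These kernels have pairwise trivial intersections. This is clear if $m_i=m_j$.
Otherwise $m_i$ and $m_j$ are linearly independent, so
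$(\Z m_i+\Z m_j)\cdot\omega$ is dense in $\R$. For $u$ in both kernels, each
value of $|u_b|$ is then taken infinitely often on $\Sigma_0$, and $u=0$. The
orthogonal projectors onto the kernels commute, hence
${\cal H}=\oplus_j\ker N_j$.

Call a discrete wave {\it local} if it has finite support on one slab, hence on
all slabs. For $u\in\ker N_j$, the function $|u|$ descends to a square summable
function on $\Z^r/\Z m_j$, and $u$ is local if and only if this function has
finite support.

We claim that, if $u\in\ker N_j$ and $N_iu$ is local for some $i\neq j$, then $u$
is local. This is clear if $m_i=m_j$. Otherwise $m_i$ has infinite order in
$\Z^r/\Z m_j$, and $|u(n-m_i)|=|u(n)|$ for all but finitely many classes $n$. A
square summable function with this property has finite support.

Now write $E^b=\sum_ju_j$ with $u_j\in\ker N_j$. The wave
$(\prod_{i\neq j}N_i)u_j=(\prod_{i\neq j}N_i)E^b$ is local. By the claim, each
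$u_j$ is local. Since $|u_j|$ is $m_j$-periodic, $\|u_j\|_{\ell^1(\Sigma_s)}$ is
bounded in $s$. Lemma \ref{lemm:upper} gives the result for $p=\infty$. The other
values of $p$ follow by duality and interpolation.
\end{demo}

\end{document}
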